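\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{hypothesis*}{Main Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}

\begin{document}

\title[Locally $2$-arc transitive graphs of pushing up type]
{Vertex stabilizers of locally $2$-arc transitive graphs of pushing up type}
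\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a thick, locally finite $G$-graph of pushing up type with respect to the $1$-arc $(x,y)$ and the prime $p$. Van Bon and Parker proved that local $4$-arc transitivity forces $G_x$ to act on the neighbours of $x$ as on a projective line. Assuming only local $2$-arc transitivity, we show that $\PSL_n(q)\le G_x/G_x^{[1]}\le\PGaL_n(q)$ with $q$ a power of $p$, and that $n=2$ if and only if $G_y$ is transitive on the $4$-arcs starting at $y$. When $n=2$, the prime $p$ is odd, $y$ has valency $q$ (or $3$, if $q=7$), and $G_x$ embeds in $\AGaL_2(q)$ modulo a subgroup of order at most $q$ which is trivial unless $p=3$. Examples show that these results are sharp.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple, undirected and connected. By a \emph{$G$-graph} we mean a graph $\Delta$ with a specified group $G\le\Aut(\Delta)$. For a vertex $u$, we write $\Delta(u)$ for its set of neighbours, $G_u$ for its stabilizer, $G_u^{\Delta(u)}$ for the group induced by $G_u$ on $\Delta(u)$, and $G_u^{[1]}$ for the kernel of this action. An \emph{$s$-arc} is a walk of length $s$ which never immediately retraces an edge. Following \cite{BP}, we call $\Delta$
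\begin{itemize}
\item[-] \emph{thick} if every vertex has at least three neighbours;
\item[-] \emph{locally finite} if all vertex stabilizers are finite;
\item[-] \emph{locally $s$-arc transitive} if, for each vertex $u$, the $s$-arcs starting at $u$ form a single $G_u$-orbit;
\item[-] of \emph{pushing up type} with respect to the $1$-arc $(x,y)$ and the prime $p$ if the groups $Q_u=O_p(G_u^{[1]})$ satisfy $C_{G_u}(Q_u)\le Q_u$ for all $u$, and $Q_x\le Q_y$.
\end{itemize}
In the last situation we put $L_x=\langle Q_u\mid u\in\Delta(x)\rangle$.

For thick, locally finite, locally $s$-arc transitive graphs with $s\ge6$, van Bon and Stellmacher \cite{BS} showed that the stabilizers of two adjacent vertices form a weak $BN$-pair. Graphs of pushing up type are one reason why this fails for smaller $s$. For these graphs and $s\ge4$, van Bon and Parker \cite[Theorem 1.1]{BP} proved that $\PSL_2(q)\le G_x^{\Delta(x)}\le\PGaL_2(q)$ for some odd $q=p^a$, that $L_x/Q_x\cong\SL_2(q)$ and $O^p(L_x)\cong\ASL_2(q)'$, and that $Q_x$ is elementary abelian.

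A graph of pushing up type has two orbits of vertices, and so two kinds of $4$-arcs. The proof in \cite{BP} uses transitivity on both kinds. Our first theorem determines the local action at $x$ already for $s=2$. It also shows that transitivity on one kind of $4$-arc is necessary and sufficient for the conclusion of \cite{BP}.

\begin{theorem}\label{thm:A}
Let $\Delta$ be a thick, locally finite, locally $2$-arc transitive $G$-graph of pushing up type with respect to $(x,y)$ and $p$.
\begin{enumerate}[(a)]
\item There are $n\ge2$ and $q=p^a$ such that $\PSL_n(q)\le G_x^{\Delta(x)}\le\PGaL_n(q)$, with $\Delta(x)$ the point set of the projective space.
\item We have $n=2$ if and only if $G_y$ is transitive on the $4$-arcs starting at $y$.
\end{enumerate}
\end{theorem}

The second theorem contains the remaining assertions of \cite[Theorem 1.1]{BP}. In addition it bounds $Q_x$, describes the whole of $G_x$, and gives the local action at $y$.

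\begin{theorem}\label{thm:B}
Suppose that $n=2$ in Theorem \ref{thm:A}, and put $C=Z(L_x)$. Then $p$ is odd and the following hold.
\begin{enumerate}[(a)]
\item $Q_x$ is elementary abelian, $C\le Q_x$ and $L_x\cong\ASL_2(q)\times C$. Also $L_x/Q_x\cong\SL_2(q)$ and $O^p(L_x)\cong\ASL_2(q)'$.
\item Either $|\Delta(y)|=q$ and $G_y^{\Delta(y)}\le\AGaL_1(q)$, or $q=7$ and $|\Delta(y)|=3$.
\item $C=1$ if $p\ne3$, and $|C|\le q$ if $p=3$.
\item $\ASL_2(q)\le G_x/C\le\AGaL_2(q)$.
\end{enumerate}
In particular, $|G_x|$ divides $aq^4(q-1)(q^2-1)$.
\end{theorem}

Every odd $q$, both alternatives in (b), and every order of $C$ allowed by (c) occur in $G$-graphs which are not locally $4$-arc transitive. For odd $q$, every $n$ occurs in Theorem \ref{thm:A}, and $n=3$ occurs with $s=3$. Thus $s\ge4$ cannot simply be replaced by $s\ge3$ in \cite{BP}. We do not list the amalgams up to isomorphism, and we do not determine $Q_x$ when $n\ge3$.

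The introduction of \cite{BP} records locally $5$-arc transitive examples built from amalgams in $\Sym(q^2)$, and announces work of van Bon determining the amalgams when $s\ge4$. Van Bon has also given a family for the prime $3$ \cite{B}. We have not had access to these papers, and we claim no priority for Theorem \ref{thm:B}(b)--(d) in the case $s\ge4$. What is new here is the treatment of $s=2$ and $s=3$, including the criterion in Theorem \ref{thm:A}(b).

Our proofs do not depend on \cite{BP} or \cite{BS}. Section 2 adapts the amalgam method in the form used by Stellmacher \cite{St} for the pushing up theorem of Baumann and Niles. The extra ingredient is Lemma \ref{lem:shift}, in which a third neighbour of $y$ forces the critical distance to be $2$. Section 3 proves Theorem \ref{thm:A}(a) by failure of factorization; Spiga \cite{Sp} treats affine local actions in a similar spirit. Section 4 excludes $n\ge3$. There we borrow the use of Zsigmondy primes from \cite{BP}, and we restrict to a line of $\Delta(x)$, a familiar device in the theory of locally projective graphs. The theorems are proved in Section 5, and Section 6 contains the examples.

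\begin{hypothesis*}
$\Delta$ is a thick, locally finite, locally $2$-arc transitive $G$-graph of pushing up type with respect to $(x,y)$ and $p$.
\end{hypothesis*}

This hypothesis is in force in Sections 3--5. Unexplained group theoretic notation is that of \cite{KS}.

\section{Preliminaries}

We first state the two classification results that we need.

\begin{lemma}\label{lem:2trans}
Let $Y$ be a finite $2$-transitive group on $\Omega$, and let $\omega\in\Omega$.
\begin{enumerate}[(i)]
\item If $O_p(Y_\omega)\ne1$, then either $Y$ has a regular elementary abelian normal subgroup, or $Y$ is almost simple with socle $\PSL_n(q)$ (on projective points), $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)'$, where $q$ is a power of $p$.
\item If $F$ is a quasisimple normal subgroup of $Y_\omega$, then $C_{Y_\omega}(F)$ is semiregular on $\Omega\setminus\{\omega\}$. If $F\cong\SL_6(2)$, then $Y=\AGL_6(2)$.
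\end{enumerate}
\end{lemma}

\begin{proof}
This is read off from the list of $2$-transitive groups \cite[Sections 7.3 and 7.4]{Ca}. For almost simple $Y$, either $Y_\omega$ is almost simple, or the socle belongs to one of the four families in (i) and $F^*(Y_\omega)$ is an $r$-group for the defining characteristic $r$. For affine $Y$, a quasisimple normal subgroup of $Y_\omega$ is irreducible on the translation group, and Schur's Lemma applies.
\end{proof}

\begin{lemma}\label{lem:FF}
Let $M$ be a finite group with $O_p(M)=1$, and let $V$ be a finite faithful $\F_pM$-module. Suppose that $|V/C_V(A)|\le|A|$ for some elementary abelian $p$-subgroup $A\ne1$ of $M$.
\begin{enumerate}[(i)]
\item $M$ has a normal subgroup $J\ne1$ with $F^*(J)=K_1\times\dots\times K_t$, where the groups $K_i=[K_i,J]$ are permuted by $N_{\GL(V)}(M)$. Each $K_i$ is quasisimple, or is isomorphic to $\SL_2(p)'$ with $p\le3$.
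\item No $K_i/Z(K_i)$ is isomorphic to $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)'$ with $q$ a power of $p$.
\item If $M\cong\SL_2(q)$ or $\PSL_2(q)$ with $q$ a power of $p$, then $M\cong\SL_2(q)$, $V/C_V(M)$ is a natural module, and $|A|=|V/C_V(A)|=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are contained in \cite[Theorems 1 and 2]{MS}, with $J$ generated by the best offenders. Part (iii) is the classical rank one case; see also \cite[Section 5]{He}.
\end{proof}

The rest of this section will be applied both to $\Delta$ and to an auxiliary tree. We therefore work under a weaker assumption.

\begin{hypothesis}\label{hyp}
The group $G$ acts, not necessarily faithfully, on a thick graph $\Delta$. It has two orbits on vertices, and each $G_u$ is finite and $2$-transitive on $\Delta(u)$. For a $1$-arc $(x,y)$ we are given $p$-subgroups $Q_x\trianglelefteq G_x$ and $1\ne Q_y\trianglelefteq G_y$ such that
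\begin{enumerate}[(1)]
\item $Q_y\le G_y^{[1]}$ and $Q_x=Q_y\cap G_x^{[1]}$;
\item $C_{Q_y}(Q_x)\le Q_x$;
\item no non-trivial subgroup of $Q_y$ is normal in both $G_x$ and $G_y$.
\end{enumerate}
\end{hypothesis}

The Main Hypothesis implies Hypothesis \ref{hyp}. Indeed, $Q_y\cap G_x^{[1]}$ is a normal $p$-subgroup of $G_x^{[1]}$, which gives (1), and (3) is \cite[10.3.3]{KS}. By (3) we have $|Q_x|<|Q_y|$, so $x$ and $y$ lie in different orbits.

Assume Hypothesis \ref{hyp} until the end of the section.

\begin{notation}
Define $Q_u$ for all vertices $u$ by conjugation. Put $Z_u=\Omega_1(Z(Q_u))$ and, for $u\in x^G$, put $L_u=\langle Q_v\mid v\in\Delta(u)\rangle$. We write $G_{u,v,\dots}$ for pointwise stabilizers, and we fix $z\in\Delta(y)\setminus\{x\}$.
\end{notation}

By $2$-transitivity, whatever we prove for $(x,z)$ holds for every ordered pair of distinct neighbours of $y$. We use this without comment. The first two parts of the next lemma are familiar from \cite[Section 2]{BP}.

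\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $1\ne X\le Q_y$ and $X\trianglelefteq G_y$, then $N_{G_x}(X)=G_{x,y}$.
\item $[L_x,G_x^{[1]}]\le Q_x$, and $L_x$ is transitive on $\Delta(x)$.
\item $Z(Q_y)\le Z(Q_x)$, $C_{G_x}(Z_x)\le G_x^{[1]}$ and $C_{Q_y}(Z_x)=Q_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from (3), because $G_{x,y}$ is maximal in $G_x$.

(ii). We have $[Q_y,G_x^{[1]}]\le Q_y\cap G_x^{[1]}=Q_x$. Also $Q_y\ne Q_x$ by (3), so the normal subgroup $L_x$ of $G_x$ is non-trivial on $\Delta(x)$.

(iii). The first inclusion follows from (2). Hence the normal subgroup $C_{G_x}(Z_x)$ of $G_x$ centralizes $Z_y$, and so it fixes $y$ by (i). It therefore lies in $G_x^{[1]}$. Now apply (1).
\end{proof}

Call $V\le Z_x$ \emph{admissible} if $V\trianglelefteq G_x$ and $C_{Q_y}(V)=Q_x$. For example, $Z_x$ is admissible. Given such a $V$, define $V_\alpha$ for $\alpha\in x^G$ by conjugation. Let $b$ be the least distance between vertices $\alpha\in x^G$ and $\beta$ with $V_\alpha\not\le Q_\beta$; such vertices exist by (3). A path $(\alpha_0,\dots,\alpha_b)$ is \emph{critical} if $\alpha_0\in x^G$ and $V_{\alpha_0}\not\le Q_{\alpha_b}$.

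Since $Q_x\le Q_y$, minimality gives $\alpha_b\in x^G$, so $b\ge2$ is even. It also gives $V_{\alpha_0}\le Q_{\alpha_{b-1}}$ and $V_{\alpha_b}\le Q_{\alpha_1}$. Therefore
\begin{equation}\label{eq:crit}
C_{V_{\alpha_0}}(V_{\alpha_b})=V_{\alpha_0}\cap Q_{\alpha_b}.
\end{equation}
In particular $[V_{\alpha_0},V_{\alpha_b}]\ne1$, and the reverse of a critical path is critical.

\begin{lemma}\label{lem:shift}
Suppose that $G_{x,y,z}$ is transitive on $\Delta(x)\setminus\{y\}$. Let $V$ be admissible, and suppose that
$$[V_{\alpha_0},V_{\alpha_b}]=[V_{\alpha_0},Q_{\alpha_1}]$$
for every critical path. Then $b=2$. In particular, $Z_z\not\le Q_x$.
\end{lemma}

\begin{proof}
Suppose that $b\ge4$. Take a critical path and write $\alpha=\alpha_0$, $\gamma=\alpha_{b-2}$ and $\beta=\alpha_b$. The group $V_\beta$ lies in $Q_{\alpha_1}$ but not in $Q_\alpha$. So it fixes $\alpha$ and moves some $\mu\in\Delta(\alpha)$. Let $\lambda\in\Delta(\mu)\setminus\{\alpha\}$.

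Assume that $V_\lambda\le Q_\gamma$. Then $V_\lambda\le Q_{\alpha_{b-1}}$, and the hypothesis for the reversed path gives
$$[V_\lambda,V_\beta]\le[Q_{\alpha_{b-1}},V_\beta]=[V_\alpha,V_\beta]\le V_\alpha.$$
Thus $\langle V_\beta,G_{\lambda,\mu,\alpha}\rangle$ normalizes $V_\lambda V_\alpha$. This subgroup of $G_\alpha$ is transitive on $\Delta(\alpha)$ and contains $Q_\mu$, so it contains $L_\alpha$. Conjugating by $G_{\mu,\alpha}$, we see that $L_\alpha$ normalizes $\langle V_{\lambda'}\mid\lambda'\in\Delta(\mu)\rangle$. This contradicts Lemma \ref{lem:basic}(i).

Hence $(\lambda,\mu,\alpha_0,\dots,\alpha_{b-2})$ is critical for every $\lambda\in\Delta(\mu)\setminus\{\alpha\}$. Applying the hypothesis at both ends of this path gives
$$[V_\lambda,Q_\mu]=[V_\lambda,V_\gamma]=[V_\gamma,Q_{\alpha_{b-3}}].$$
Call this non-trivial group $R$. It does not depend on $\lambda$, and by thickness there are at least two choices for $\lambda$. Since $G_\mu$ is $2$-transitive on $\Delta(\mu)$, it follows that $R=[V_{\lambda'},Q_\mu]$ for all $\lambda'\in\Delta(\mu)$. So $R\trianglelefteq G_\mu$. But $R\le V_\gamma\le Q_\beta$ because $b>2$. Thus $V_\beta$ centralizes $R$ and moves $\mu$, again contrary to Lemma \ref{lem:basic}(i).
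\end{proof}

\begin{lemma}\label{lem:abelian}
If $Q_y=Z_zQ_x$, then $Q_x$ is elementary abelian and $Q_x\cap Q_z=Z(Q_y)=Z_y$.
\end{lemma}

\begin{proof}
By symmetry $Q_y=Z_xQ_z$, so $Q_x=Z_x(Q_x\cap Q_z)$. Hence $\Phi(Q_x)=\Phi(Q_x\cap Q_z)=\Phi(Q_z)$. This group is normal in $G_x$ and $G_y$, and so is trivial. Now $Q_x\cap Q_z$ centralizes $Q_xQ_z=Q_y$, and Lemma \ref{lem:basic}(iii) gives the reverse inclusion.
\end{proof}

\begin{proposition}\label{prop:rank1}
Suppose that $L_x/Q_x\cong\SL_2(q)$ or $\PSL_2(q)$ with $q$ a power of $p$, that $Q_y\in\mathrm{Syl}_p(L_x)$, and that $|\Delta(x)|=q+1$. Then $L_x/Q_x\cong\SL_2(q)$, $Q_x$ is elementary abelian, $Q_x/C_{Q_x}(L_x)$ is a natural module, $Q_xQ_z=Q_y$, and $Q_x\cap Q_z=Z(Q_y)$.
\end{proposition}

\begin{proof}
The action of $L_x$ on $\Delta(x)$ is its action on its Sylow $p$-subgroups. So $Q_y\le G_{x,y,z}$ is transitive on $\Delta(x)\setminus\{y\}$. By Lemma \ref{lem:basic}, $C_{L_x}(Z_x)/Q_x$ is central in $L_x/Q_x$.

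Take a critical path for $V=Z_x$, and name its ends $\alpha,\beta$ so that $|Z_\alpha Q_\beta/Q_\beta|\le|Z_\beta Q_\alpha/Q_\alpha|$. By \eqref{eq:crit}, Lemma \ref{lem:FF}(iii) applies to the action of $L_\alpha/C_{L_\alpha}(Z_\alpha)$ on $Z_\alpha$. It shows that $L_x/Q_x\cong\SL_2(q)$, that $Z_x/C_{Z_x}(L_x)$ is natural, and that both of the above orders equal $q$. Hence $Z_{\alpha_b}Q_{\alpha_0}=Q_{\alpha_1}$ for every critical path. Lemma \ref{lem:shift} gives $b=2$. So $Z_zQ_x=Q_y$, and Lemma \ref{lem:abelian} applies.
\end{proof}

\section{$L_x^{\Delta(x)}$ is a projective linear group}

From now on the Main Hypothesis holds.

\begin{proposition}\label{prop:linear}
There are $n\ge2$ and $q=p^a$ such that $\PSL_n(q)\le G_x^{\Delta(x)}\le\PGaL_n(q)$, acting on projective points. Moreover, $Q_y^{\Delta(x)}$ is the group of all elations with centre $y$, and $L_x/Q_x$ is a central quotient of $\SL_n(q)$.
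\end{proposition}

\begin{proof}
Let $M=L_x/C_{L_x}(Z_x)$ and $Y=G_x^{\Delta(x)}$. The group $(L_x\cap G_x^{[1]})/Q_x$ is central in $L_x/Q_x$. It is a $p'$-group because $Q_x=O_p(G_x^{[1]})$. So by Lemma \ref{lem:basic}(iii), $M$ maps onto $L_x^{\Delta(x)}$ with a central $p'$-kernel. Since $Y$ is primitive and $1\ne Q_y^{\Delta(x)}\le O_p(Y_y)$, we have $O_p(Y)=1$. Hence $O_p(M)=1$.

As in the proof of Proposition \ref{prop:rank1}, one end of a critical path for $Z_x$ supplies a subgroup $A$ as in Lemma \ref{lem:FF}. Let $K=K_1\times\dots\times K_t$ be given by that lemma. It is not central in $M$, so its image in $Y$ is a non-trivial normal subgroup. If $Y$ is almost simple, its socle is therefore some $K_i/Z(K_i)$. The first assertion then follows from Lemmas \ref{lem:2trans}(i) and \ref{lem:FF}(ii).

Suppose that $Y$ has a regular elementary abelian normal subgroup $R$. Then $L_x^{\Delta(x)}=RQ_y^{\Delta(x)}$, so $M$ is soluble. Thus either $p=2$ and each $K_i$ has order $3$, or $p=3$ and each $K_i$ is quaternion of order $8$. The nilpotent group $K$ maps onto $R$, with kernel contained in $C_K(J)\le\Phi(K)$. Hence $R\cong\prod_iK_i/\Phi(K_i)$. The group $G_{x,y}$ permutes these factors and is transitive on $R\setminus\{1\}$, so $t=1$. Therefore $|\Delta(x)|=p+1\le4$, and the first assertion holds with $n=2$ and $q=p$.

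The elation group with centre $y$ is a self-centralizing minimal normal subgroup of $Y_y$. So it equals both $O_p(Y_y)$ and $Q_y^{\Delta(x)}$, and $L_x^{\Delta(x)}=\PSL_n(q)$. Finally, $L_x/Q_x$ is generated by $p$-elements, and the $p'$-part of the Schur multiplier of $\PSL_n(q)$ is $Z(\SL_n(q))$. This gives the last assertion.
\end{proof}

\section{Transitivity on the $4$-arcs at $y$ forces $n=2$}

The aim of this section is the following result.

\begin{proposition}\label{prop:n2}
If $G_y$ is transitive on the $4$-arcs starting at $y$, then $n=2$.
\end{proposition}

Throughout the section we assume this transitivity and suppose that $n\ge3$. For $u\in\Delta(y)$ put
$$A_u=Q_y/Q_u\qquad\text{and}\qquad F_u=O^{p'}(L_u\cap G_y)\trianglelefteq G_{u,y}.$$
By Proposition \ref{prop:linear}, $A_u$ is an $\F_q$-space of dimension $d=n-1\ge2$. The group $G_{u,y}$ acts on it semilinearly, and $F_u/Q_y$ acts faithfully as $\SL_d(q)$. Let $\Pi_u$ be the set of hyperplanes of $A_u$. For $g\in G_{u,y}$ we have
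\begin{equation}\label{eq:scalar}
g\text{ is trivial on }\Pi_u\iff g\text{ is a scalar on }A_u\iff[F_u,g]\le Q_y.
\end{equation}

Set $H=G_{x,y,z}$. Each $4$-arc $(w,x,y,z,w')$ starts in $y^G$, so $H$ is transitive on the pairs $(w,w')$. The map $w\mapsto(Q_y\cap G_w)/Q_x$ takes $\Delta(x)\setminus\{y\}$ onto $\Pi_x$. Hence
\begin{equation}\label{eq:product}
H\text{ is transitive on }\Pi_x\times\Pi_z.
\end{equation}
Irreducibility always refers to the field $\F_p$.

\begin{lemma}\label{lem:irr}
\begin{enumerate}[(i)]
\item $H$ is irreducible on $A_x$. For $\pi\in\Pi_x$, the stabilizer $H_\pi$ is irreducible on $A_z$.
\item If $W$ is an $\F_p[F_xH]$-module on which $H_\pi$ is irreducible for every $\pi\in\Pi_x$, then $F_x$ centralizes $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By \eqref{eq:product} and duality, it suffices to show that a semilinear group which is transitive on the $1$-spaces of $\F_q^d$ is irreducible. A non-zero invariant subgroup meets every $1$-space in the same number $p^c>1$ of elements. Its order $1+(p^c-1)(1+q+\dots+q^{d-1})$ is a power of $p$ greater than $q$, and is congruent to $p^c$ modulo $q$. So $p^c=q$.

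(ii). The $p$-group $O_p(N_{F_x}(\pi))$ is normalized by $H_\pi$ and has non-zero fixed points on $W$. So it centralizes $W$. These groups generate $F_x$.
\end{proof}

\begin{lemma}\label{lem:bnot2}
We have $Z_z\le Q_x$.
\end{lemma}

\begin{proof}
Otherwise $Z_zQ_x=Q_y$ by Lemma \ref{lem:irr}(i), and Lemma \ref{lem:abelian} applies. Then $Q_y'\le Q_x\cap Q_z=Z_y$, and $W=Q_x/Z_y$ is $H$-isomorphic to $A_z$. By Lemma \ref{lem:irr}, $F_x$ centralizes $W$. So for $v\in Q_x\setminus Z_y$ the map
$$\theta_v:A_x\to Z_y,\qquad gQ_x\mapsto[v,g],$$
is a non-zero $F_x$-homomorphism. It is injective, as $F_x$ is irreducible on $A_x$.

Choose $u\in\Delta(y)\setminus\{x,z\}$. Since $Q_y=Q_uQ_z$, for each such $v$ there is $g_v\in Q_z$ with $vg_v\in Q_u$. Here $g_v\notin Q_x$, for otherwise both $g_v$ and $vg_v$ would lie in $Z_y$. As $Q_x$, $Q_z$ and $Q_u$ are abelian,
$$[v,g_{v'}]=[v',g_v]\ne1\qquad\text{for all }v,v'\in Q_x\setminus Z_y.$$
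So the irreducible modules $\theta_v(A_x)$ all coincide. Thus $v\mapsto\theta_v$ embeds $W$ in a group isomorphic to $\mathrm{End}_{F_x}(A_x)=\F_q$. This is impossible, since $|W|=q^d$.
\end{proof}

The next two lemmas reach the same conclusion by different routes.

\begin{lemma}\label{lem:generic}
If $(n,q)\ne(3,2),(3,3)$, then $F_x\le G_y^{[1]}$ and $[F_x,F_z]\le Q_y$.
\end{lemma}

\begin{proof}
Here $F_x/Q_y$ is quasisimple. Suppose that $F_x\not\le G_y^{[1]}$. Then $(F_x\cap G_y^{[1]})/Q_y$ is central in $F_x/Q_y$, and the Three Subgroups Lemma gives $[F_x,G_y^{[1]}]\le Q_y$. By \eqref{eq:scalar}, $G_y^{[1]}$ is trivial on $\Pi_x$, and likewise on $\Pi_z$.

Conversely, an element of $H$ which is trivial on $\Pi_x$ centralizes the quasisimple group $F_x^{\Delta(y)}$ and fixes $z$. It lies in $G_y^{[1]}$ by Lemma \ref{lem:2trans}(ii). Thus $H/G_y^{[1]}$ embeds in $\PGaL_d(q)$. By \eqref{eq:product}, the number $m=(q^d-1)/(q-1)$ divides $|\PGaL_d(q)|/m$.

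If $d=2$, then $q+1$ divides $aq(q-1)$ and hence $2a$, whereas $q+1>2a$. If $d\ge3$ and $q^d\ne64$, Zsigmondy's Theorem \cite{Zs} gives a prime $r$ modulo which $p$ has order $ad$. This prime divides $m$, but it divides neither $a$ nor $q^i-1$ for $1\le i<d$, a contradiction. If $(d,q)=(3,4)$, then $7$ divides $m$ while $7^2$ does not divide $|\PGaL_3(4)|$. So $(d,q)=(6,2)$, and $G_y^{\Delta(y)}=\AGL_6(2)$ by Lemma \ref{lem:2trans}(ii). Then $O_2(H/G_y^{[1]})\ne1$, although $H/G_y^{[1]}$ is faithful and irreducible on $A_x$. This contradiction proves that $F_x\le G_y^{[1]}$.

Now $F_x/Q_y$ and $F_z/Q_y$ are components of $G_y^{[1]}/Q_y$. If they were equal, Lemma \ref{lem:irr} would show that $F_z$ centralizes $A_z$. So they are distinct, and therefore commute.
\end{proof}

\begin{lemma}\label{lem:small}
If $n=3$ and $q=p\le3$, then $F_x\le G_y^{[1]}$ and $[F_x,F_z]\le Q_y$.
\end{lemma}

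\begin{proof}
The simple group $L_x/Q_x\cong\SL_3(p)$ is faithful on $Z_x$. The non-trivial elements of $A_x$ are conjugate in this group, so $p^c=|Z_x:C_{Z_x}(g)|$ is independent of $g\in Q_y\setminus Q_x$.

Suppose that $c\ge2$. Since $|A_x|=p^2$, applying \eqref{eq:crit} to reversed paths shows that $Z_{\alpha_b}Q_{\alpha_0}=Q_{\alpha_1}$ for every critical path for $Z_x$. Then Lemma \ref{lem:shift} contradicts Lemma \ref{lem:bnot2}. Hence $c=1$.

Put $V=[Z_x,L_x]$ and $C_x=C_{Z_x}(L_x)$. As $\SL_3(p)$ is generated by three transvections, $|V|\le p^3$ and $|Z_x:C_x|\le p^3$. It follows that $|V|=p^3$, that $L_x$ induces $\SL(V)$ on $V$, and that $Z_x=V\times C_x$. The subgroup $V$ is admissible, and $Q_y$ induces on it either all transvections with a given centre or all those with a given axis.

In the first case $|[V,Q_y]|=p$, so Lemma \ref{lem:shift} again contradicts Lemma \ref{lem:bnot2}. Therefore $I_x=[V,Q_y]=C_V(Q_y)$ has order $p^2$, and $Z_y=I_x\times C_x$. Define $I_u$ for $u\in\Delta(y)$ by conjugation. Commutation gives a $G_{x,y}$-isomorphism $A_x\otimes(V/I_x)\cong I_x$, where $V/I_x$ has dimension $1$. Hence $C_{F_x}(I_x)=Q_y$. Moreover, by Lemma \ref{lem:irr}(i), each $H_\pi$ with $\pi\in\Pi_x$ is irreducible on $I_z$.

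Consider the $H$-homomorphism $I_z\to Z_y/C_x\cong I_x$. If it were non-zero, it would be an isomorphism, and $F_x$ would centralize $I_x$ by Lemma \ref{lem:irr}(ii). So $I_z\le C_x$. In particular, the groups $I_u$ are pairwise distinct. Since $F_x$ centralizes $I_u$ for all $u\ne x$, it fixes every $u\in\Delta(y)$. Finally, $F_x$ and $F_z$ are normal in $G_y^{[1]}$, and so
$$[F_x,F_z]\le F_x\cap F_z\le C_{F_z}(I_z)=Q_y.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:n2}]
We construct a second amalgam, to which Proposition \ref{prop:rank1} can be applied. For $u\in\Delta(y)$ put $E_u=O^p(F_u)$. This group is irreducible on $A_u$, also when $(n,q)=(3,2)$ or $(3,3)$.

\medskip
\noindent$\mathbf 1^\circ$. \emph{We have $F_z\le Q_yG_x^{[1]}$, $E_z\le G_x^{[1]}$, $[Q_y,E_z]\le Q_x$ and $[Q_y,E_z]Q_z=Q_y$.}
\medskip

By Lemmas \ref{lem:generic} and \ref{lem:small} and \eqref{eq:scalar}, $F_z$ acts on $A_x$ by scalars. Being generated by $p$-elements, it centralizes $A_x$. The elation group is self-centralizing in $G_{x,y}^{\Delta(x)}$, so $F_z\le Q_yG_x^{[1]}$. The second and third claims follow. The last holds because $[A_z,E_z]=A_z$.

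\medskip
Let $F$ be the product of the groups $F_u$, $u\in\Delta(y)$. Then $F\trianglelefteq G_y$ and $F\le G_y^{[1]}$. Choose $S\in\mathrm{Syl}_p(F)$ and put
$$S_x=S\cap F_x,\quad S_0=S\cap G_x^{[1]},\quad M_y=N_{G_y}(S),\quad B=M_y\cap G_x.$$
By the Frattini argument, $M_y$ is $2$-transitive on $\Delta(y)$. The group $S$ is the product of the groups $S\cap F_u$, so $S=S_xS_0$ by $\mathbf 1^\circ$. Since $Q_x\le S_0$, Lemma \ref{lem:basic}(ii) shows that $L_x$ normalizes $S_0$.

Now $S_x\in\mathrm{Syl}_p(L_x)$ fixes a unique maximal flag $(y,\ell,\dots)$ of the projective space $\Delta(x)$, where $\ell$ is a line. Let $P$ be generated by the $p$-elements of the stabilizer in $L_x$ of the flag $(\ell,\dots)$. Then $P/O_p(P)\cong\SL_2(q)$ acts naturally on $\ell$. The group $B$ normalizes $S_x$, and hence $P$. Also $P\cap G_y=N_P(S_x)$ normalizes $S_xS_0$, and so lies in $B$. Therefore $M_x=PB$ acts $2$-transitively on the $q+1$ points of $\ell$, with point stabilizer $B$.

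Put $R_x=O_p(P)S_0\trianglelefteq M_x$ and $L=\langle S^{M_x}\rangle=PS_0$. Then $L/R_x\cong\SL_2(q)$, $S\in\mathrm{Syl}_p(L)$, and $R_x$ is the kernel of $S$ on $\ell$. Define $R_u$ for $u\in\Delta(y)$ by conjugation in $M_y$. Since $Q_y$ acts non-trivially on $\ell$,
\begin{equation}\label{eq:R}
Q_u\le R_u\quad\text{and}\quad Q_y\not\le R_u\qquad\text{for all }u\in\Delta(y).
\end{equation}
Let $N$ be the largest subgroup of $S$ which is normal in both $M_x$ and $M_y$. Then $N\le R_u$ for all $u\in\Delta(y)$. Set $X=O^p(P)$, and note that $X$ moves $y$.

\medskip
\noindent$\mathbf 2^\circ$. \emph{We have $[R_x,X]\le N$.}
\medskip

Let the free amalgamated product $(M_x/N)*_{B/N}(M_y/N)$ act on its tree. With $R_x/N$ and $S/N$ in the roles of $Q_x$ and $Q_y$, all parts of Hypothesis \ref{hyp} hold, except possibly (2).

Suppose that (2) holds as well, and choose $u\in\Delta(y)\setminus\{x,z\}$. Proposition \ref{prop:rank1} gives $(R_x\cap R_z)/N=Z(S/N)\le R_u/N$. By $\mathbf 1^\circ$,
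$$Q_y=[Q_y,E_u]Q_u\le(Q_x\cap Q_z)Q_u\le R_u,$$
contrary to \eqref{eq:R}. So (2) fails. The normal subgroup $C_L(R_x/N)$ of $L$ then contains an element of $S\setminus R_x$, and hence $L=C_L(R_x/N)R_x$. Thus $X\le O^p(L)\le C_L(R_x/N)$, which proves $\mathbf 2^\circ$.

\medskip
By $\mathbf 1^\circ$ and Lemma \ref{lem:basic}(ii), $[P,E_z]\le Q_x\le P$. So $E_z$ normalizes $X$ and $[Q_x,X]$. By $\mathbf 2^\circ$, $[Q_x,X]\le R_z$. Hence, by \eqref{eq:R}, the image of $[Q_x,X]$ in $A_z$ is a proper $E_z$-invariant subgroup, and so it is trivial. As $z$ was arbitrary,
$$[Q_x,X]\le D:=\bigcap_{u\in\Delta(y)}Q_u.$$
Thus $X$ normalizes $D$. But $1\ne Z_y\le D\trianglelefteq G_y$ and $X$ moves $y$. This contradicts Lemma \ref{lem:basic}(i).
\end{proof}

\section{The main theorems}

When $n=2$, Proposition \ref{prop:linear} shows that Proposition \ref{prop:rank1} applies to $\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
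In view of Propositions \ref{prop:linear} and \ref{prop:n2}, it remains to prove the transitivity in (b) when $n=2$. In this case $Q_y=Q_xQ_z$. So $Q_z$ is transitive on $\Delta(x)\setminus\{y\}$ while fixing $\Delta(z)$ pointwise, and the same holds with $x$ and $z$ interchanged. Hence $G$ is transitive on the $4$-arcs with middle vertex in $y^G$. These are exactly the $4$-arcs starting in $y^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use Proposition \ref{prop:rank1} throughout. Since $C_{G_x}(Q_x)=Q_x$, we have $C=C_{Q_x}(L_x)$. As $Q_x/C$ is natural, $C_{Q_x}(g)=Z_y$ for all $g\in Q_y\setminus Q_x$.

Let $u\in\Delta(y)\setminus\{x,z\}$. An element of $Q_u\setminus Z_y$ has the form $vg$ with $v\in Q_x\setminus Z_y$ and $g\in Q_z\setminus Z_y$. If $p=2$, then $v$, $g$ and $vg$ are involutions, so $[v,g]=1$, a contradiction. Thus $p$ is odd.

\medskip
(a). The central involution of $L_x/Q_x$ gives a decomposition $Q_x=V\times C$, where $V\trianglelefteq G_x$ is a natural module. A complement to $Z_y$ in $Q_z$ is a complement to $Q_x$ in $Q_y$. By Gasch\"utz's Theorem, $L_x$ splits over $Q_x$. Hence $L_x\cong\ASL_2(q)\times C$, and (a) follows.

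\medskip
(b). Fix a complement $\SL_2(q)$ to $Q_x$. Identify $V$ with $\F_q^2$ so that $Q_y$ induces the maps $(v,e)\mapsto(v,e+rv)$, $r\in\F_q$. For $\lambda\in\F_q^*$, let $t_\lambda$ be the element $(v,e)\mapsto(\lambda^{-1}v,\lambda e)$ of the complement, and put $t=t_{-1}$. Then $Z_0=Q_y'$ consists of the vectors $(0,e)$, and $Z_y=Z_0\times C$.

The group $\overline Q=Q_y/Z_y$ has coordinates $(v,r)$, in which commutation is the form $vr'-v'r$. The $1$-spaces of $\overline Q$ are the images of the centralizers in $Q_y$ of its non-central elements. So $G_y$ permutes them, and therefore acts semilinearly on $\overline Q$. Label the $1$-spaces by their slopes $\xi=r/v\in\F_q\cup\{\infty\}$. Since $t_\lambda$ sends $(v,r)$ to $(\lambda^{-1}v,\lambda^2r)$, it acts as
$$\xi\mapsto\lambda^3\xi.$$

The groups $Q_u$, $u\in\Delta(y)$, are distinct and abelian. So $u\mapsto Q_u/Z_y$ identifies $\Delta(y)$ with a set $\Omega$ of slopes, with $x=0$. Put $k=|\Omega|$. As $tQ_x$ is central in $G_x/Q_x$, the group $G_{x,y}$ fixes both eigenspaces $0$ and $\infty$ of $t$. It is transitive on $\Omega\setminus\{0\}$, which has at least two points, so $\infty\notin\Omega$. Hence there is a $G_y$-equivariant map $u\mapsto u^*$ from $\Omega$ to its complement with $0^*=\infty$. By primitivity, this map is constant or injective.

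Suppose that it is constant. Then $G_y$ acts on slopes as a subgroup of $\AGaL_1(q)$. For $u\in\Omega$, let $\tau_u$ be the conjugate of $t$ by an element of $G_y$ taking $0$ to $u$. It acts as $\xi\mapsto2u-\xi$, so $t\tau_u$ is the translation by $2u$. As $p$ is odd, $\Omega$ is an additive subgroup of $\F_q$. It is invariant under multiplication by cubes, so $k\ge1+(q-1)/3>q/3$. Therefore $\Omega=\F_q$.

Suppose that the map is injective. Then $2k\le q+1$, while $k-1$ is a multiple of the number of non-zero cubes. So $3$ divides $q-1$ and $k-1=(q-1)/3$. In particular, $p$ does not divide $k$. Let $Y_0$ be the intersection of $\PGL_2(q)$ with the image of $G_y$. It is faithful on $\Omega$, as $k\ge3$. It is transitive, being a non-trivial normal subgroup of that image. Its stabilizer of $0$ consists of multiplications and contains the images of all $t_\lambda$. So this stabilizer is regular on $\Omega\setminus\{0\}$ and has even order.

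Thus $Y_0$ is sharply $2$-transitive, and its regular elementary abelian normal subgroup has odd order prime to $p$. Such a subgroup of $\PGL_2(q)$ is cyclic, and its normalizer induces on it a group of order at most $2$. Hence $k=3$ and $q=7$.

\medskip
(c). For $u\in\Omega$, the group $C_u=Z(L_u)$ is a complement to $Z_0$ in $Z_y$. Write $Z_y$ additively and identify $Z_0$ with $\F_q$. Then
$$C_u=\{c+\varphi_u(c)\mid c\in C\}$$
for a homomorphism $\varphi_u:C\to\F_q$, and $\varphi_0=0$. Lemma \ref{lem:basic}(i) gives
\begin{equation}\label{eq:core}
\bigcap_{u\in\Omega}\ker\varphi_u=\bigcap_{u\in\Omega}C_u=0.
\end{equation}
Conjugation by $t_\lambda$ shows that $\varphi_{\lambda^3u}=\lambda\varphi_u$.

Suppose that $C$ is non-trivial. Then some $\varphi_u$ is non-zero, so $\lambda^3=1$ implies $\lambda=1$. Hence we are in the first case of (b), and every element of $\Omega=\F_q$ is a cube. Since $\varphi_{\lambda^3}=\lambda\varphi_1$, \eqref{eq:core} shows that $\varphi_1$ is injective. So $|C|\le q$.

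Next, $\tau_u$ centralizes $C_u$, inverts $Z_0$, and maps $C_0$ to $C_{2u}$. It sends $c=(c+\varphi_u(c))-\varphi_u(c)$ to $c+2\varphi_u(c)$, so $\varphi_{2u}=2\varphi_u$. Consequently
$$8\varphi_1=\varphi_{2^3}=2\varphi_1,$$
and $p=3$.

\medskip
(d). Let $D=C_{G_x}(L_x/C)$. Then $D$ centralizes $\overline Q$. So it fixes $\Omega$ pointwise and normalizes each $C_u$. Also $[V,D]\le V\cap C=1$, so $D$ centralizes $Z_0\cong Z_y/C_u$ for each $u$. By \eqref{eq:core}, $D$ centralizes $Z_y$. Hence $D\le C_{G_x}(Q_x)=Q_x$, and so $D=C$. Thus $G_x/C$ embeds in $\Aut(\ASL_2(q))$.

As $q$ is odd, the complements to $V$ in $\ASL_2(q)$ are the centralizers of the involutions, and so are conjugate. The normalizer of $\SL_2(q)$ in $\Aut(V)$ is $\mathrm{\Gamma L}_2(q)$. Therefore $\Aut(\ASL_2(q))=\AGaL_2(q)$. This proves (d), and the bound on $|G_x|$ follows from (c) and (d).
\end{proof}

\section{Examples}

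Let $G_x$ and $G_y$ be finite groups with a common subgroup $G_{x,y}$, no non-trivial subgroup of which is normal in both. Then $G=G_x*_{G_{x,y}}G_y$ acts faithfully on a tree with these stabilizers. So it suffices to exhibit amalgams.

\begin{example}\label{ex:main}
Let $q$ be odd, and let $\Theta$ be the Sylow $3$-subgroup of $\F_q^*$. Let $C$ be any additive subgroup of $\F_q$ if $p=3$, and let $C=0$ otherwise. Give $Q=\F_q^3\times C$ the multiplication
$$(v,r,e,c)(v',r',e',c')=\bigl(v+v',\,r+r',\,e+e'+\tfrac12(vr'-v'r),\,c+c'\bigr).$$
For $\lambda\in\F_q^*$, $\delta\in\Theta$ and $\xi\in\F_q$, define automorphisms of $Q$ by
\begin{align*}
t_{\lambda,\delta}&:(v,r,e,c)\mapsto(\delta\lambda^{-1}v,\ \delta^{-1}\lambda^2r,\ \lambda e,\ c),\\
g_\xi&:(v,r,e,c)\mapsto(v,\ r+\xi v,\ e+\xi^{1/3}c,\ c),
\end{align*}
where the term $\xi^{1/3}c$ is omitted if $p\ne3$. These form groups $T$ and $A$ respectively. Conjugation by $t_{\lambda,\delta}$ sends $g_\xi$ to $g_{\lambda^3\delta^{-2}\xi}$, so $T$ is transitive on $A\setminus\{1\}$. Put
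$$G_y=Q\rtimes AT,\qquad G_x=\bigl(\F_q^2\rtimes\{g\in\GL_2(q)\mid\det g\in\Theta\}\bigr)\times C.$$
Identify $G_{x,y}=QT$ with a Sylow $p$-normalizer of $G_x$, so that $\F_q^2$ consists of the elements $(v,0,e,0)$.

The local actions are $2$-transitive, of degrees $q+1$ and $q$. We have $Q_y=Q$, and $Q_x$ is the subgroup given by $r=0$. Each contains its centralizer in the corresponding stabilizer. Suppose that $N\le G_{x,y}$ is normal in $G_x$ and $G_y$. Then $N\cap Q\le Q_x\cap Q_x^{g_1}=Z(Q)$. Normality in $G_x$ gives $N\cap Q\le C$, and so $N\cap Q\le C\cap C^{g_1}=1$. Thus $N$ centralizes $Q_x$, and $N=1$.

So the Main Hypothesis holds, with $n=2$ and $Z(L_x)=C$. There are $q(q-1)^2$ arcs of length $4$ beginning with $(x,y)$, and this number does not divide $|G_{x,y}|$. Hence the $G$-graph is not locally $4$-arc transitive.
\end{example}

\begin{example}
Take $q=7$ and $Q$ as above. Let $g\in\GL_2(7)$ act on $Q$ by acting naturally on $(v,r)$ and multiplying $e$ by $\det g$. The group $T_1=\{t_{\lambda,1}\mid\lambda\in\F_7^*\}$ is generated by a scalar of order $3$ and a reflection. This reflection lies in an irreducible subgroup $\Sigma\cong\Sym(3)$. Put $G_x=\ASL_2(7)$, $G_y=Q\rtimes\Sigma T_1$ and $G_{x,y}=QT_1$.

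The unique minimal normal subgroup of $G_x$ is not normalized by $\Sigma$. So the Main Hypothesis holds with $|\Delta(y)|=3$. As $4$ does not divide $|G_{x,y}|$, the $G$-graph is not locally $4$-arc transitive. Groups of these two shapes are known as maximal subgroups of the Held group \cite{At}.
\end{example}

\begin{example}
Let $q$ be odd, $n\ge3$ and $W=\F_q^{n-1}$. Let $G_x=\AGL_n(q)$ act on $\F_q\times W$. Let $G_y$ consist of the triangular maps
$$(\xi,w)\mapsto(\alpha\xi+\beta,\ wg+w_0+\xi w_1+\xi^2w_2),$$
where $\alpha\in\F_q^*$, $\beta\in\F_q$, $g\in\GL(W)$ and $w_i\in W$. The intersection $G_{x,y}$ is given by $w_2=0$, and the local actions are $\PGL_n(q)$ and $\AGL_{n-1}(q)$.

The group $Q_x$ of translations is regular and abelian, and hence self-centralizing. It lies in $Q_y$, which is given by $\alpha=1$, $g=1$ and $w_2=0$. Moreover $Q_x=O_p(N)$ for every non-trivial normal subgroup $N$ of $G_x$ contained in $G_{x,y}$, and $Q_x$ is not normal in $G_y$ because $q$ is odd. So the Main Hypothesis holds with the given $n$ and $q$. For $n=2$ the same formulas define an amalgam in $\Sym(q^2)$, which is the setting of the examples recorded in \cite{BP}.
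\end{example}

\begin{example}
Let $q$ be odd, and let $G=\mathrm P\Omega_8^+(q)\rtimes\Sigma$, where $\Sigma\cong\Sym(3)$ is the group of graph automorphisms. Number the Dynkin diagram so that $2$ is the central node, and let $\sigma\in\Sigma$ be the involution fixing node $1$. Let $P_2<P_{12}$ be the standard parabolic subgroups whose Levi factors have nodes $\{2\}$ and $\{1,2\}$.

The coset graph of $G_x=P_{12}\langle\sigma\rangle$ and $G_y=P_2\Sigma$ has valencies $q^2+q+1$ and $3$. It is of pushing up type, since $Q_x=O_p(P_{12})\le O_p(P_2)=Q_y$ and these unipotent radicals contain their centralizers. The group $P_2$ fixes $\Delta(y)$ pointwise and is transitive on $\Delta(x)\setminus\{y\}$. So the graph is locally $3$-arc transitive. Here $n=3$ and $Q_x$ is non-abelian.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} J. van Bon, \emph{A new family of locally $5$-arc transitive graphs of pushing up type with respect to the prime $3$}, preprint (cited from memory).

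\bibitem{BP} J. van Bon and C. Parker, \emph{Vertex stabilizers of locally $s$-arc transitive graphs of pushing up type}, arXiv preprint, December 2023.

\bibitem{BS} J. van Bon and B. Stellmacher, \emph{Locally $s$-transitive graphs}, J. Algebra 441 (2015), 243--293.

\bibitem{Ca} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{He} E. Henke, \emph{Minimal fusion systems with a unique maximal parabolic}, arXiv:1007.2159.

\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The Theory of Finite Groups: An Introduction}, Springer, 2004.

\bibitem{MS} U. Meierfrankenfeld and B. Stellmacher, \emph{The general FF-module theorem}, J. Algebra 351 (2012), 1--63.

\bibitem{Sp} P. Spiga, \emph{An application of the Local $C(G,T)$ Theorem to a conjecture of Weiss}, Bull. London Math. Soc. 48 (2016), 12--18.

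\bibitem{St} B. Stellmacher, \emph{Pushing up}, Arch. Math. 46 (1986), 8--17.

\bibitem{Zs} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. 3 (1892), 265--284.

\end{thebibliography}

\end{document}
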